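\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Phases in Leptonic Mass Matrices under}\\[2mm]
{\Large \bf General Weak-Basis Transformations}

\vspace{8mm}
{\bf Abstract}
\end{center}

For an arbitrary texture of the leptonic mass matrices, with generic amplitudes and any numbers of generations and singlet neutrinos, we determine (i) which choices of phases are equivalent under the full group of weak-basis transformations and (ii) how many phases violate CP, and in which elements they lie. The count obtained from rephasings is corrected by an explicit term, which arises from exactly three kinds of subtextures. We apply the results to several models.

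\vspace{8mm}

The pattern of lepton masses and mixing is still unexplained. A standard way to explore it is to study textures, i.e., mass matrices in which specified elements vanish. Since leptonic CP violation is a main target of oscillation experiments and an ingredient of leptogenesis, one wants to know which phases of a given texture violate CP. Kusenko and Shrock \cite{ks} counted the phases which cannot be removed by rephasing the lepton fields, and described them by invariant products of matrix elements. They treated quarks in Ref.~\cite{ksq}. Rephasings, however, are only the diagonal part of the unitary group of weak-basis transformations. It is the full group which decides whether two models are the same and whether CP is violated.\footnote{The second paper of Ref.~\cite{ksq} already remarks that the mass matrices generally have more unremovable phases than the mixing matrix.}

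Much has been learned about this group for small, fixed sets of fields. There are CP-odd invariants \cite{inv}, sets of them sufficient for CP conservation in particular cases \cite{suff}, and a generating set for three singlet neutrinos \cite{gkly}. Such invariants have been evaluated for particular classes of textures \cite{tex}, and the freedom to create or move zeros has been analyzed \cite{zeros}. Criteria based on the cycles of a graph are also known, but for diagonal transformations \cite{cyc}. To our knowledge, there has been no criterion for an arbitrary texture under the full group. In this Letter we give one, and we show that the theorem of Ref.~\cite{ks} counts the CP-violating phases correctly apart from three kinds of exceptions.

The fields are the doublets $L_j$, the charged singlets $\ell_{kR}$, and $n_s$ neutral singlets $\chi_{kR}$. We call these three sets {\it species}. Let $M^{(\ell)}$ be the charged lepton mass matrix, and let $M^{(0)}$ be the neutrino mass matrix, with Majorana blocks $M^{(L)}$, $M^{(R)}$ and Dirac block $M^{(D)}$. It is convenient to collect them in one symmetric array,
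\beq
\M=\begin{pmatrix} M^{(L)} & M^{(D)} & M^{(\ell)}\\ M^{(D)T} & M^{(R)} & 0\\ M^{(\ell)T} & 0 & 0\end{pmatrix}.
\eeq
A weak-basis transformation is then
\beq
\M\to U\M U^T ,
\label{wb}
\eeq
where $U$ is unitary and does not mix different species. Matrices related by (\ref{wb}) are {\it equivalent}, and CP is conserved if $\M$ is equivalent to $\M^*$ \cite{inv}. Theorems 1 and 2 below hold for any complex symmetric $\M$ with any number of species of any sizes. They therefore also cover quarks and vector-like fermions.

A texture defines a graph $\Gamma$. Its vertices are the fields, and it has one edge for each of the $N_{eq}$ independent nonzero elements, a diagonal element being a loop. We write these elements as
\beq
\M_e=r_e\,e^{i\phi_e},
\eeq
with independent real amplitudes $r_e$. A connected component with only one species describes fields which decouple from the rest. It can be diagonalized separately and has no bearing on CP, so we discard such components at the outset.

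Rephasing the fields by angles $\alpha$ shifts $\phi$ by $T\alpha$, where the row of $T$ for the edge $jk$ is the sum of the $j$th and $k$th unit vectors. The result of Ref.~\cite{ks} is that the number of unremovable phases is
\beq
N_p=N_{eq}-{\rm rank}(T).
\label{np}
\eeq
The minimal dependent sets of rows of $T$ are called {\it circuits}, and they are known \cite{circ}. A circuit is either a cycle of even length or a {\it handcuff}. The latter consists of two odd cycles which either have exactly one common vertex, or are disjoint and joined by a path. (A loop is an odd cycle.) Go once around a circuit $K$, traversing the joining path in both directions, and add the phases $\phi_e$ with alternating signs. This gives a rephasing invariant $\theta_K$, defined modulo $2\pi$.

Two sets of phases differ by a rephasing if and only if all of their $\theta_K$ agree. To see this, choose in each component a spanning tree and, if possible, one more edge closing an odd cycle. The phases of these edges can be given any values by rephasing. Every other edge forms with some of them a circuit in which it is counted once. In the same way, the elements can all be made real if and only if every $\theta_K$ is $0$ or $\pi$.

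We next define three kinds of subgraphs, which we call {\it inert blocks}. A vertex has degree two if it has exactly two edges, neither being a loop. A graph is 2-connected if it has at least three vertices and stays connected when any one is removed.
\begin{itemize}
\item[(I)] Let $v$ be a vertex, $W$ a component of $\Gamma-v$ adjacent to $v$, and $\Gamma_W$ the graph formed by the edges with an end in $W$. Suppose that $\Gamma_W$ is bipartite, and that vertices of $W$ on the same side have the same species. Then each maximal 2-connected subgraph of $\Gamma_W$ is an inert block.
\item[(II)] Suppose that a component of $\Gamma$ is bipartite, that one side consists of two vertices of the same species, and that the other side contains at most two species. Then the union of its cycles, if it has any, is an inert block.
\item[(III)] Let $X$ be the set of all vertices of one species which have degree two and have two given neighbors $u,v$. Suppose that $|X|\ge2$, and that no circuit contains both an edge at $X$ and an edge not at $X$. Then the edges at $X$ form an inert block.
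\end{itemize}
Every inert block is bipartite and 2-connected, and a circuit which shares an edge with it lies inside it. For (I) this holds because $W$ can be entered and left only through $v$, and $\Gamma_W$ has no odd cycle. It follows that distinct blocks have no common edge. To {\it conjugate} a block means to reverse the signs of all of its phases. Our main results are as follows.

\medskip\noindent
{\bf Theorem 1.} {\it For two sets of phases $\phi,\phi'$ on any texture, the following statements are equivalent:
(a) $\M(r,\phi)$ and $\M(r,\phi')$ are equivalent for a set of amplitudes $r$ of positive measure;
(b) they are equivalent for all real $r$;
(c) $\phi'$ is obtained from $\phi$ by conjugating some inert blocks and rephasing.}

\medskip\noindent
{\bf Theorem 2.} {\it For given phases, CP is either conserved for all amplitudes or violated for almost all. It is conserved if and only if the elements outside the inert blocks can all be made real by rephasing. The number of CP-violating phases, i.e., of independent conditions which this imposes on the phases, is
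\beq
N_{CP}=N_{eq}-{\rm rank}(T)-\sum_B\,(E_B-V_B+1),
\label{ncp}
\eeq
where the sum runs over the inert blocks $B$, with $E_B$ edges and $V_B$ vertices.}

\medskip
Theorem 2 is the case $\phi'=-\phi$ of Theorem 1. Indeed, (c) then says that $\theta_K=-\theta_K$ for every circuit outside the inert blocks. Since no circuit crosses the boundary of a block, deleting the rows of $B$ lowers the rank of $T$ by $V_B-1$. Applying (\ref{np}) to the remaining rows gives (\ref{ncp}). $\Box$

We turn to Theorem 1, writing $\M$ and $\M'$ for the two matrices. The invariant polynomials of a compact group separate its orbits. The difference between the values of such a polynomial on $\M$ and on $\M'$ is a polynomial in $r$. Hence (a) and (b) are equivalent.

To show that (c) implies (b), we must conjugate each kind of block by a transformation (\ref{wb}). In case (I), the elements of $\Gamma_W$ form a matrix $Y$ linking the two sides of $W$ and a vector $y$ linking $v$ to one side. Unitary transformations on the two sides make $Y$ real and diagonal, and a rephasing which keeps it so makes $y$ real. If $U$ does this, then $U^TU$ conjugates all of $\Gamma_W$ and changes nothing else. Now let $B$ be one block in $\Gamma_W$, let $v_0$ be its vertex nearest to $v$, and let $W_0$ be the component of $\Gamma-v_0$ containing the rest of $B$. Then $v_0,W_0$ also satisfy (I). Conjugating $\Gamma_{W_0}$ affects $B$, some blocks farther from $v$, and some edges on no circuit. The farther blocks are restored by induction, and those edges by rephasing.

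In case (II), the component consists of at most two matrices $Y_1,Y_2$ with two rows each. The Hermitian $2\times2$ matrices $Y_iY_i^\dagger$ can be made real simultaneously, and then so can the $Y_i$. This is the observation of Kobayashi and Maskawa \cite{km}, and we conclude as before. In case (III), let $Y$ be the $2\times|X|$ matrix of the block. There is a $\Delta={\rm diag}(1,e^{i\gamma})$ with $(YY^\dagger)^*=\Delta YY^\dagger\Delta^\dagger$, so a unitary transformation on $X$ takes $\Delta Y$ to $Y^*$. Replacing $Y$ by $\Delta Y$ alters no $\theta_K$, and is therefore a rephasing.

The main work is to show that (b) implies (c). Call the pair $\phi,\phi'$ {\it matched} if (b) holds, and call a circuit {\it changed} if $\theta_K\ne\theta'_K$. A vertex is {\it private} if it is alone in its species, so that $U$ can only multiply it by a phase. The {\it type} of an edge is the unordered pair of species of its ends. Our method is to reduce a matched pair to smaller ones with more private vertices.

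\medskip\noindent
{\bf Lemma 1.} {\it The following operations take matched pairs to matched pairs.}
\begin{itemize}
\item[(R1)] {\it Delete edges or vertices.}
\item[(R2)] {\it Let $S$ be a component of the graph formed by the edges of one type, and suppose that some other edge touches $S$. If $S$ is a loop at $x$, or a star with center $x$, make $x$ private. (Either end of a single edge is a center.) If $S$ is a path with four vertices, split each species into its part in $S$ and the rest.}
\item[(R3)] {\it Contract at a vertex $q$ of degree two: delete $q$ and merge its neighbors $p_1,p_2$, provided that no multiple edge results. The new vertex has the species of $p_1,p_2$ if these agree, and is private otherwise. A changed circuit through $q$ remains changed.}\footnote{As an operation on graphs this is the bicontraction of matching theory \cite{lp}. Physically, it integrates out a heavy Dirac pair.}
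\end{itemize}

For (R1), an edge is deleted by setting its amplitude to zero. If a vertex $j$ is isolated, its unit vector lies in the space of vectors $\xi$ of its species with $\M^\dagger\xi=0$. We can modify $U$ on that space so as to fix $j$, without affecting $U\M U^T$.

For (R2), note that $U$ maps the part of $\M$ of a given type to the same part of $\M'$. The parts $\M_S$ and $\M'_S$ have equal singular values, since $S$ is a tree or a loop. For generic amplitudes the nonzero ones differ from those of the other components of that type. Hence $U\M_SU^T=\M'_S$. For a loop or a path with four vertices, the range of $\M_S$ is spanned by the vertices of $S$, so $U$ preserves this span.

For a star, $\M_S=xb^T+bx^T$, where $x$ also denotes a unit vector and $b\perp x$. By unique factorization of quadratic forms, either $Ux\propto x$, or $Ux\propto b'$ and $Ub\propto x$. The second alternative requires that $S$ have a single species and that
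\beq
\|(\M-\M_S)^\dagger b\|^2=\|b\|^2\,\|(\M'-\M'_S)^\dagger x\|^2 .
\label{star}
\eeq
An edge outside $S$ which touches $S$ then has exactly one end in $S$. If it is the only edge outside $S$ with nonzero amplitude, exactly one side of (\ref{star}) vanishes. Thus this polynomial equation fails generically. In all cases, for generic amplitudes every $U$ respects the refined species, and (a) implies (b). In particular, several such refinements may be made at once.

For (R3), rephase both matrices so that the two edges at $q$ are real, and give them amplitudes $\Lambda$ and $-\Lambda$. Then
\beq
U_\Lambda(\Lambda\N+\M_0)U_\Lambda^T=\Lambda\N+\M_0' ,
\label{heavy}
\eeq
with $\N$ real and symmetric. Let $\Pi$ project on the kernel of $\N$, which is spanned by $w=(p_1+p_2)/\sqrt2$ and the vertices other than $q,p_1,p_2$. Let $U_\Lambda\to U$ along a sequence $\Lambda\to\infty$. Then $U\N U^T=\N$, so $U$ commutes with $\Pi$. Eq.~(\ref{heavy}) gives $\Pi U_\Lambda\N=O(\Lambda^{-1})$, whence $\Pi U_\Lambda\N U_\Lambda^T\Pi=O(\Lambda^{-2})$. Therefore
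\[
U(\Pi\M_0\Pi)U^T=\Pi\M'_0\Pi .
\]
These are the contracted matrices, up to positive rescalings of amplitudes. Moreover, $U$ commutes with $\Pi P\Pi$ for each species projector $P$. If $p_1,p_2$ have different species, one such operator has the simple eigenvalue $1/2$ with eigenvector $w$, so $w$ is private. The phase of a circuit through $q$ is shifted by the same amount, $0$ or $\pi$, in both matrices. $\Box$

\medskip
Two consequences will be used repeatedly. First, if a private vertex has only one edge, that edge is the only one of its type. By (R2) and (R1), we may then {\it push} privacy along a dangling path to the vertex where the path is attached. Second, if only an even cycle $C$ is kept, then $|\det\M|=|w_1\pm w_2e^{i\theta_C}|^2$, where $w_1,w_2$ are products of amplitudes. Hence every matched pair satisfies
\beq
\cos\theta_C=\cos\theta'_C .
\label{cos}
\eeq
By (R1) we may from now on assume that $\Gamma$ is connected. It contains at least two species.

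\medskip\noindent
{\bf Lemma 2.} {\it No handcuff is changed.}

\medskip
If the handcuff has only one species, take a shortest path from it to a vertex of another species, delete everything else, and push. We may thus assume that $\Gamma$ is a handcuff with at least two species. If it has four or more vertices, it can be contracted to a smaller handcuff at two different vertices. A contraction at $q$ leaves a single species only if $q$ is private and all other vertices have one species. So one of the two choices retains at least two species.

We end with two loops joined by a path of length one or two, or with a triangle $123$ having a loop at $1$. In these graphs (R2) makes all vertices private, so that $U$ is a rephasing, with one exception. This is the triangle in which $1$ and $2$ (or, symmetrically, $1$ and $3$) have the same species. There, rephase so that $m=\M_{12}$ and $y=(y_1,y_2)^T=(\M_{13},\M_{23})^T$ are positive, and put $\M_{11}=re^{i\theta}$. Let $N$ be the upper left $2\times2$ block of $\M$. The ratio
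\beq
\frac{y^TN^*y}{y^TN^{-1}y}=m^2+\frac{mr}{2y_1y_2}\left(y_1^2e^{-i\theta}+y_2^2e^{i\theta}\right)+O(r^2)
\eeq
is invariant under (\ref{wb}), so $\theta=\theta'$. $\Box$

\medskip
For an even cycle $C$, a {\it frame} is a connected spanning subgraph $F$ whose only cycle is $C$. A frame is bipartite. An edge is {\it odd} if its ends are on the same side of $F$, so that loops are odd. The {\it projection} $\pi(j)$ is the vertex of $C$ nearest to $j$ in $F$. A cycle of length four will be called a square.

\medskip\noindent
{\bf Lemma 3.} {\it Consider a matched pair on any connected graph, with a changed even cycle $C$ and a frame $F$. Let $x$ be private, let $y$ be private or an end of an odd edge, and suppose that $\pi(x)\ne\pi(y)$. Then $C$ is a square, $\pi(x)$ and $\pi(y)$ are opposite corners, and the other two corners have degree two.}

\medskip
On $F$ the matrix $\M$ has off-diagonal blocks $Y$ and $Y^T$, where we take $x$ to label a row of $Y$. Let $H$ be the Hermitian matrix with blocks $Y$ and $Y^\dagger$, and put $g_j(z)=[(z-H)^{-1}]_{xj}$. The coefficient $(H^k)_{xj}$ is the $xj$ element of the alternating product $\M\M^*\M\cdots$ of $k$ factors. It vanishes unless $k$ has a definite parity. If $y$ is private, we keep only $F$. Then $U$ multiplies all the $(H^k)_{xy}$ by one phase, so $g'_y/g_y$ is independent of $z$.

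Otherwise we also keep the odd edge $yt$, with amplitude $\epsilon$. For odd $k$, let $m_k$ be the $xx$ element of the alternating product. Since $x$ is private, $m_km'_l=m_lm'_k$. To lowest order, $m_k$ is a sum over walks which use $yt$ once, and the generating function of the $m_k$ is a constant times $\epsilon\,g_yg_t$. Hence $g'_yg'_t/(g_yg_t)$ is independent of $z$.

We now use the path expansion of a cofactor \cite{godsil},
\beq
g_j(z)\,D(F)=\sum_P H(P)\,D(F-P).
\eeq
Here $P$ runs over the self-avoiding paths from $x$ to $j$, $H(P)$ is the product of the elements along $P$, and $D(G)$ is the characteristic polynomial of $H$ restricted to the vertices of $G$. By (\ref{cos}), each $D$ is the same for both matrices. If $\pi(j)=\pi(x)$, there is one path and $g'_j/g_j$ is constant. Otherwise there are two paths $P_\pm$, going around $C$ in the two directions, and
\beq
\frac{g'_j}{g_j}\propto\frac{1+e^{i\theta'}\rho_j}{1+e^{i\theta}\rho_j},\qquad
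\rho_j=\frac{r(P_-)\,D(F-P_-)}{r(P_+)\,D(F-P_+)} .
\label{rho}
\eeq
Here $r(P)$ is the product of the amplitudes, which we take to be positive. The angles $\theta\ne\theta'$ are the phases of $C$ in a fixed orientation.

We claim that $\rho_y$ is independent of $z$. This is immediate if $y$ is private or if $\pi(t)=\pi(x)$. In the remaining case, $\rho_y$ and $\rho_t$ are both proportional to the amplitude of the first edge of $C$ on $P_-$. Expanding to first order in this amplitude shows that $\rho_y+\rho_t$ is independent of $z$. For large $z$, each $\rho_j$ behaves as a positive multiple of $z^{|P_+|-|P_-|}$, where $|P|$ is the length of $P$. So $|P_+|\le|P_-|$ for both $y$ and $t$. Interchanging the two directions gives equality. Thus $\pi(y)$ and $\pi(t)$ are both opposite to $\pi(x)$ on $C$. Then $\rho_y=\rho_t$, and the claim follows.

Since the $D$'s are monic, we have $D(F-P_+)=D(F-P_-)$ for the paths to $y$. Their degrees show that the two arcs of $C$ have equal length. The first subleading coefficient is $-\sum r_e^2$, summed over the edges of the forest $F-P_\pm$, so the two forests have the same edges. Consider an edge of $F$ at an interior vertex of one arc which does not end at $\pi(x)$ or $\pi(y)$. It would belong to just one of the forests, so no such edge exists. This proves the lemma with degrees counted in $F$.

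Finally, suppose that one of the other two corners, $m$, has an edge $mn$ outside $F$. If this edge is odd, we may take $y=m$, contradicting what was just proved. If it is not odd, then $n\notin C$. Use $mn$ to replace the first edge of the path in $F$ from $n$ to $C$. The new frame has the same sides. At most one of $\pi(x),\pi(y)$ has moved, namely to $m$, and $m$ has three edges in the new frame. This is again a contradiction. $\Box$

\medskip
Call a square a {\it twin square} if two opposite corners have degree two and the same species.

\medskip\noindent
{\bf Lemma 4.} {\it A changed even cycle $C$ lies in a block of kind (I) or (II), or is a twin square.}

\medskip
We first keep only $C$ and examine its two classes of alternate vertices. Suppose that each class contains more than one species. As long as the length is at least six, we can contract at a vertex whose removal leaves its class with more than one species. The other class retains this property as well. We reach a square in which adjacent edges have different types. By (R2) all its vertices can be made private, so it is not changed. Hence one class has a single species, $b$.

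If the other class has two species occurring at least twice each, one contraction produces a third species. If it has three species, we can contract to a hexagon which retains three. Two of these vertices are then private, contrary to Lemma 3. So the other class has a single species $a$, apart from at most one exceptional vertex. We allow $a=b$. Edges of type $\{a,b\}$ will be called {\it ordinary}, and all others {\it foreign}. We now return to $\Gamma$.

{\it Case 1: there is no exceptional vertex.} Let $\Gamma_0$, with vertex set $V_0$, be the component containing $C$ of the graph of ordinary edges. A {\it witness} consists of a frame of $\Gamma_0$, two vertices $p_1,p_2\in V_0$ with $\pi(p_1)\ne\pi(p_2)$, and foreign edges $e_1\ni p_1$, $e_2\ni p_2$ which are either equal or disjoint.

Given a witness, (R2) applied to $\Gamma_0+e_1+e_2$ makes $p_1$ and $p_2$ private. By Lemma 3, $C$ is a square, $\pi(p_1)$ and $\pi(p_2)$ are opposite, and the other two corners have degree two in $\Gamma_0$. Suppose that a foreign edge $f$ ends at such a corner $m$. If $f$ is disjoint from some $e_i$, these two edges give a witness with vertices $m,p_i$. If $f$ meets both $e_1$ and $e_2$, then one of $f,e_1,e_2$ joins $m$ to some $p_i$, and gives such a witness by itself. The two projections are now adjacent, which is impossible. So $C$ is a twin square.

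Suppose next that there is no witness. Then a foreign edge with both ends in $V_0$ has the same projection at both ends, in every frame. Let $Z$ consist of the ends of such edges and of the vertices outside $V_0$ which are adjacent to $V_0$. If there were two disjoint paths from $C$ to $Z$, we could shorten them so that they meet $C$ and $Z$ only at their ends. Each would run in $\Gamma_0$ to a vertex $p_i$. It would then either stop at a foreign edge $e_i$ inside $V_0$, or leave $V_0$ by a final foreign edge $e_i$. Extending $C$ and these paths in $\Gamma_0$ to a frame would give $\pi(p_1)\ne\pi(p_2)$ and disjoint $e_1,e_2$, that is, a witness.

By Menger's theorem \cite{diestel}, some vertex $v$ therefore meets all paths from $C$ to $Z$. Let $W$ be the component of $\Gamma-v$ containing $C-v$, and choose $v$ so that $W$ is minimal. Since $W$ avoids $Z$, it lies in $V_0$ and all edges within it are ordinary. If $\Gamma_W$ is bipartite, then $C$ lies in a block of kind (I).

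If $\Gamma_W$ is not bipartite, $v$ can be made private in it. For $a=b$, either $v$ is already private, or we push along a shortest path from $v$ to a vertex of another species. Such a path avoids $W$. For $a\ne b$, the vertex $v$ must have neighbors of both species in $W$. If its own species were $a$ or $b$, one of these edges would be ordinary and the other would be a foreign edge inside $V_0$. Then $W$ would meet $Z$, so $v$ is private.

We also need a frame of $\Gamma_W$ and an end $y$ of an odd edge with $\pi(y)\ne\pi(v)$. If $v\in C$, take a frame in which $v$ has only its two edges in $C$. Any odd edge then has such an end. If $v\notin C$, the minimality of $W$ and Menger's theorem give two paths from $v$ to $C$ which share only $v$. So $W$ has a frame in which the neighbors of $v$ do not all have the same projection. If $W$ contains an odd edge, with an end $y$, attach $v$ to a neighbor whose projection differs from $\pi(y)$. If not, $v$ has neighbors on both sides, and two on opposite sides must have different projections. Attach $v$ to one, and call the other $y$. Lemma 3 now shows that $C$ is a square with two opposite corners in $W$ which have degree two. Thus $C$ is a twin square.

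{\it Case 2: there is an exceptional vertex $s$,} of species $a'\ne a$, with neighbors $b_1,b_2$ on $C$. We assume that $C$ is neither a twin square nor contained in a block of kind (I), and we deduce (II).

We begin with a remark on the case where $C$ is a square $s\,b_1t\,b_2$. Some $b_i$ then has a third edge $e$. This cannot be a loop or the chord $b_1b_2$. Indeed, one of $s,t$ is private in $C+e$ and $e$ would be odd, contrary to Lemma 3. Nor can $e$ lead to a vertex of species other than $a$ or $a'$, since (R2) would then make both $s$ and $b_i$ private. Interchanging $s$ and $t$ if necessary, we may assume that $b_1$ or $b_2$ has a neighbor $t'\ne t$ of species $a$.

Now let $C$ have any length. Let $\Gamma_0$, with vertex set $V_0$, be the component containing $C-s$ of the graph of ordinary edges of $\Gamma-s$, and put $\Gamma_1=\Gamma_0\cup C$. In a frame of $\Gamma_1$, only $s$ projects to $s$. The conclusion of Lemma 3 with $x=s$ cannot hold in a graph containing $\Gamma_1$, because either $C$ is not a square or some $b_i$ has the edge to $t'$. This gives two facts.
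\begin{itemize}
\item[(i)] The graph consisting of $\Gamma_0$ and all edges from $s$ to $V_0$ is bipartite. Otherwise it has an odd edge $e$. In $\Gamma_1+e$ the edges of type $\{a',b\}$ form a star centered at $s$, so $s$ can be made private and Lemma 3 applies.
\item[(ii)] A foreign edge $e$ of $\Gamma-s$ with an end $p\in V_0$ has type $\{a',b\}$ and touches $b_1$ or $b_2$. Otherwise (R2), applied to $\Gamma_1+e$, makes both $s$ and $p$ private, and Lemma 3 applies.
\end{itemize}
If there were no edge as in (ii), then $v=s$ and $W=V_0$ would satisfy (I). So there is one, say $e=b_1s'$, where $s'\ne s$ has species $a'$.

Suppose that $C$ has length at least six, and keep only $C+e$. If $s'\ne b_2$, contract at $b_2$. The new vertex is private, and $e$ becomes the only edge of its type. Then the adjacent vertex $b_1$ can also be made private, contrary to Lemma 3. If $s'=b_2$, contract the rest of $C$ to obtain a square with the chord $b_1b_2$, which was excluded above.

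Thus $C$ is a square $s\,b_1t\,b_2$, and $s',t'\notin C$. The roles of $s$ and $t$ are now symmetric, so (i) and (ii) also hold with these vertices interchanged. All neighbors of $b_1,b_2$ have species $a$ or $a'$. To obtain (II), it remains to show that they have no further edges.

Suppose that such a neighbor $n$, say of species $a$, has an edge $f=nb_3$ which avoids $b_1$ and $b_2$. We may take $n$ to be $t$ or $t'$. By (i) we have $b_3\ne s$, and so by (ii) $f$ is ordinary. By (i), $b_3$ is not a neighbor of $b_1$ or $b_2$ of species $a$. Nor is it one of species $a'$, since by symmetry $f$ would then have type $\{a',b\}$. Keep only $C$, $e$, $f$, and one edge from $t'$ to some $b_i$. The edges of type $\{a',b\}$ form a path on the four vertices $s',b_1,s,b_2$, which we split off by (R2). Now $f$ is the only edge of its type, so $n$ can be made private. After $b_3$ is deleted, both $t$ and $t'$ are private. Their projections $t$ and $b_i$ are adjacent, contrary to Lemma 3. $\Box$

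\medskip\noindent
{\bf Lemma 5.} {\it A changed twin square $C$ lies in an inert block.}

\medskip
Assume that $C$ is in no block of kind (I) or (II). Let its twins be $x_1,x_2$ and its other corners $u,v$, and define $X$ as in (III). Suppose that a circuit $K$ has an edge at $X$ and an edge not at $X$. It passes through exactly one vertex of $X$, since otherwise it would contain a square. We may take that vertex to be $x_1$.

By (\ref{cos}), $\theta'_C=-\theta_C$ and $\sin\theta_C\ne0$. After rephasing, the $2\times2$ matrices linking $u,v$ to $x_1,x_2$ are
\beq
Y=\begin{pmatrix} r_1& r_2\\ r_3& r_4e^{i\theta}\end{pmatrix},\qquad Y'=Y^*,\qquad \sin\theta\ne0 .
\eeq
The matrix $G=YY^\dagger$ is an invertible linear function of $r_1^2+r_2^2$, $r_3^2+r_4^2$, $r_1r_3$ and $r_2r_4$. The Jacobian of these four quantities is $4(r_2^2r_3^2-r_1^2r_4^2)$, so $G$ ranges over an open set. A unitary transformation on $x_1,x_2$ replaces $Y$ by $G^{1/2}$, and likewise $Y^*$ by $G^{1/2*}$. The invariant polynomials are therefore real-analytic functions of $G$ on the connected set of positive definite matrices. Their equality on $\M$ and $\M'$ extends to all $G$, and by continuity to all complex $Y$.

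The pair thus stays matched if we shift the phase of the edge $ux_1$ by any $\gamma$ in $\M$ and by $-\gamma$ in $\M'$. For suitable $\gamma$, the circuit $K$ is changed. By Lemmas 2 and 4, $K$ lies in a block of kind (I) or (II), or is a twin square. In the first case $C$ would lie in the same block, since it shares an edge with $K$. In the second case $K=u\,x_1v\,y$, where $u$ has at least three neighbors. The twins must then be $x_1$ and $y$, so $y\in X$. Both cases are contradictions, so (III) holds. $\Box$

\medskip
We have shown that every changed circuit lies in an inert block. It remains to show that the cycles of one block $B$ are either all unchanged or all reversed. We use a theorem of Loewy \cite{loewy}. Let $A$ be an irreducible matrix of order at least four. Suppose that, for every partition of its indices into two sets of size at least two, one of the two off-diagonal blocks has rank at least two. Then any matrix with the same principal minors as $A$ is diagonally similar to $A$ or to $A^T$.

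Form Hermitian matrices $H,H'$ on the bipartite graph $B$, as in Lemma 3. A principal minor depends on the phases only through the cosines of the cycle phases, so by (\ref{cos}) $H$ and $H'$ have the same principal minors. For each of the partitions in question, two disjoint edges cross it. Otherwise a single vertex would meet all crossing edges, and its removal would disconnect $B$. The rank condition therefore holds for generic amplitudes. Hence the cycle phases of $B$ all agree or are all reversed. After conjugating the blocks of the second sort, no circuit is changed, and what remains is a rephasing. This proves Theorem 1. $\Box$

Several remarks may be helpful. First, an inert phase is not without physical effect, since its cosine enters the masses. What cannot be observed is the overall sign of the phases in each inert block. Theorem 1 says that there is no other identification of phases valid for generic amplitudes. Second, Theorem 2 locates the CP violation. A generic phase placed in a single element violates CP if and only if that element lies on a circuit and in no inert block.

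Third, like $N_p$, the number $N_{CP}$ refers to the phases of the texture with its amplitudes free. This is the relevant setting when, for example, the phases come from spontaneous CP violation and multiply independent real couplings. Special relations among the amplitudes can restore CP. The number of independent CP-odd observables can also be smaller than $N_{CP}$; for three generations with $n_s=0$ it is at most three. We do not determine that number, beyond showing that it vanishes exactly when $N_{CP}$ does. Finally, for $n_s>0$ the theorems concern the full theory, not only its low-energy limit.

One may ask when the correction in (\ref{ncp}) is absent. Let $\Gamma^{(0)}$ be the graph of $M^{(0)}$. A bipartite component of $\Gamma^{(0)}$ gives masses which vanish or are degenerate in pairs, so it cannot occur if the neutrino masses are nonzero and distinct.

\medskip\noindent
{\bf Theorem 3.} {\it Let $n_s\le3$, with any number of generations. Suppose that $M^{(\ell)}$, $M^{(0)}$ and, if present, $M^{(R)}$ are generically nonsingular, and that $\Gamma^{(0)}$ has no bipartite component. Then there are no inert blocks, and $N_{CP}=N_p$.}

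\medskip
Kind (II) is excluded at once. For kind (I), $W$ has at least three vertices, of which at least two are on the side opposite to $v$. Suppose that $W$ contains a doublet. If $v$ were an $\ell_R$, the component of this doublet in $\Gamma^{(0)}$ would lie in $W$ and be bipartite. So $v$ is not, and since $\det M^{(\ell)}\ne0$ the doublet has a neighbor $\ell_R$ in $W$. The two sides of $W$ then consist of doublets and of $\ell_R$'s. In $\Gamma^{(0)}$ these doublets have no neighbor except possibly $v$, so $M^{(0)}$ has a zero row or two proportional rows. Hence $W$ contains no doublet. It must then consist of three neutral singlets, and $M^{(R)}$, having a bipartite graph on three vertices, is singular.

For kind (III), if $X$ consists of doublets, then $\det M^{(\ell)}\ne0$ forces $u$ and $v$ to be $\ell_R$'s, and $M^{(0)}$ has zero rows. If $X$ consists of neutral singlets, then $\det M^{(R)}\ne0$ forces $u$ and $v$ to be neutral singlets too, so $n_s\ge4$. If $X$ consists of $\ell_R$'s, then $u$ and $v$ are doublets. Since $\Gamma^{(0)}$ has no bipartite component, its rows of $T$ span the unit vectors of all its vertices. They thus span the difference of the rows $ux$ and $vx$ for $x\in X$. This gives a circuit with edges both at $X$ and in $\Gamma^{(0)}$. $\Box$

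We close with some examples. The two general textures discussed in Ref.~\cite{ks}, with $n_s=0$ and $n_s=3$, satisfy the hypotheses of Theorem 3. Their four and two unremovable phases, respectively, therefore all violate CP for generic amplitudes. Next, consider a model with $n_s=0$ and one massless neutrino,
\beq
M^{(\ell)}=\begin{pmatrix}E_{11}&E_{12}&0\\E_{21}&E_{22}&E_{23}\\0&0&E_{33}\end{pmatrix},\qquad
M^{(L)}=\begin{pmatrix}0&0&0\\0&L_{22}&L_{23}\\0&L_{23}&L_{33}\end{pmatrix}.
\label{model}
\eeq
Here $N_{eq}=9$ and ${\rm rank}(T)=6$, so $N_p=3$. The square formed by $E_{11},E_{12},E_{21},E_{22}$ is an inert block of kind (I), with $v=L_2$. Hence $N_{CP}=2$, in agreement with the one Dirac and one Majorana phase expected for this spectrum. CP is conserved for all amplitudes if and only if $L_{22}L_{33}L_{23}^{*2}$ and $L_{22}E_{33}L_{23}^*E_{23}^*$ are real, whatever the phase of
\[
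P=E_{11}E_{22}E_{12}^*E_{21}^* .
\]

If we set $E_{23}=L_{33}=0$ in (\ref{model}), then $N_p=1$ but $N_{CP}=0$. All three generations mix and the mass matrices cannot be made real by rephasing, yet CP is conserved. If we then add a nonzero $L_{11}$, Theorem 3 gives $N_{CP}=N_p=2$, and a complex $P$ violates CP. Thus the role of a phase in the charged lepton matrix can depend on a single element of the neutrino matrix.

The bound $n_s\le3$ in Theorem 3 cannot be raised. Take three generations and $n_s=4$, with $M^{(\ell)}$ diagonal. Let the nonzero neutrino elements be the $11$, $12$ and $23$ elements of $M^{(L)}$, the $11$ element of $M^{(D)}$, and the $13$, $14$, $23$ and $24$ elements of $M^{(R)}$. All of the other hypotheses hold, and $N_p=11-10=1$. However, the square in $M^{(R)}$ is an inert block of kind (I), with $v=\chi_1$, so $N_{CP}=0$.

\end{document}
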